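# Short proofs of the Zhai–Lin–Shu theorems on the spectral radius of graphs with $m$ edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai, Lin and Shu proved sharp bounds on the spectral radius of $m$-edge graphs that are $K_{2,r+1}$-free, $\{C_3^+,C_4^+\}$-free, $C_5$-free or $C_6$-free. We give short, self-contained proofs of these bounds, for the full ranges of $m$ and with all equality cases. The only tool is the Perron–Frobenius theorem. The proof for $K_{2,r+1}$ takes a few lines and weakens the hypothesis $m\ge 16r^2$ to $m>4(r+1)^2$.

## 1. Introduction

Throughout, $G$ is a finite simple graph with $m$ edges and no isolated vertices, and $\rho$ is the spectral radius of its adjacency matrix. "$F$-free" means having no subgraph isomorphic to $F$.

The graph $C_t^+$ consists of a $t$-cycle and a triangle glued along an edge. The graph $S_n^k$ is the star $K_{1,n-1}$ with $k$ disjoint edges added. A *book* consists of triangles sharing one edge.

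**Theorem.**

**(A)** *Let $r\ge1$ and $m>4(r+1)^2$. If $G$ is $K_{2,r+1}$-free, then $\rho\le\sqrt m$, with equality if and only if $G$ is a star.*

**(B)** *Let $m\ge9$. If $G$ is $\{C_3^+,C_4^+\}$-free, then $\rho\le\sqrt m$, with equality if and only if $G$ is complete bipartite or one of $S_9^1$, $S_8^2$, $S_7^3$.*

**(C)** *If $G$ is $C_5$-free with $m\ge8$, or $C_6$-free with $m\ge22$, then $\rho\le\frac12(1+\sqrt{4m-3})$, with equality if and only if $G$ is a book.*

These are the main results of Zhai, Lin and Shu [1], which extend theorems of Nosal [2] and Nikiforov [3]. Part (A) contains their Theorem 1.3(i), which assumes $r\ge2$ and $m\ge16r^2$. Part (B) is their Theorem 1.3(ii), and part (C) is their Theorem 1.4.

### Previous results and proofs

The proofs in [1] study a graph of maximum spectral radius.

- For (A), they partition a neighbourhood into three classes and establish five claims.
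- For (B), they use edge-switching and treat $9\le m\le12$ and $m\ge13$ separately.
- For (C), they use repeated edge-switching and a long structural analysis. The $C_5$ case also needs an induction, a vertex-deletion inequality of Sun and Das, and a bound on the largest Perron entry.

Two later results bear on (A) and (B).

Li, Liu and Zhang [4, Theorem 1.8] showed that $\rho>\sqrt m$ forces a $K_{2,t}$ with $t\ge\frac12\sqrt m-O(1)$, and that the constant $\frac12$ is optimal. Their proof uses a maximum-degree theorem from [5], which Li [6] has since sharpened with a short proof.

Zhao, You, Zeng and Zhang [7] showed that if $\rho\ge\sqrt m$ and $G$ is not complete bipartite, then some edge lies in at least $\rho/3$ triangles. Li, Liu and Ning [8, Section 2.1] give a compact account of the proof, a Perron-weighted charging argument over all triangles and all vertices. This result gives (A) for $m>9r^2$. It also gives (B), even with only $C_3^+$ forbidden, apart from the list of extremal graphs at $m=9$. It is the shortest previous route to these two parts that I know.

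Part (C) was extended to $C_4^+$-free and $C_5^+$-free graphs by Sun, Li and Wei [9]. There are also versions for fans [10, 11] and for longer cycles [12]. I know of no earlier short proof of (C) in its full range.

### What is new

The contribution is the proofs. They use no edge-switching, induction, characteristic polynomials or earlier spectral extremal theorems.

- **(A)** follows by inserting the trivial bound $\rho x_v\le d(v)$ into one eigenvector equation. The resulting threshold recovers the $K_{2,t}$ theorem of [4] in the explicit form $t\ge\frac12\sqrt m-1$.
- **(B)** follows from one count around a single heaviest triangle. Equality in that count gives the three exceptional graphs.
- **(C)** follows from one identity for both cycle lengths. The same proof gives the extension in [9].

The identities (2), (3) and (5) below are standard in this subject and appear in equivalent forms in [1]. We rederive them. Summing eigenvector equations over triangles is also used in [7], and the comparison of $\rho^2-d(u)$ with $e(G-u)$ also appears in [6].

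The remaining theorem of [1], on consecutive cycle lengths, already has a short proof there. Section 6 derives it from the same set-up for completeness, and I claim no simplification for it.

## 2. Set-up

**The listed graphs attain the bounds.** We have $\rho(K_{a,b})=\sqrt{ab}$. For $S_{10-k}^k$ with $k=1,2,3$, put weight $1$ on the centre, $\frac12$ on the vertices of degree two and $\frac13$ on the leaves. This is a positive eigenvector with eigenvalue $3$. For a book, let $\lambda$ be the positive root of $\lambda^2-\lambda=m-1$. Weight $1$ on the ends of the common edge and $2/\lambda$ elsewhere gives a positive eigenvector with eigenvalue $\lambda$.

**We may assume that $G$ is connected.** Otherwise, choose one vertex from each component and identify the chosen vertices, as in [5]. This keeps $m$ and strictly increases $\rho$. It creates no forbidden subgraph, because all the forbidden graphs are 2-connected. So each bound for connected graphs implies the strict bound for disconnected ones.

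It therefore suffices to show, in each part, that *a connected graph whose spectral radius is at least the stated bound is one of the listed graphs.*

Let $x$ be a positive eigenvector for $\rho$, scaled so that its largest entry is $x_u=1$. For a vertex set $S$, write $x(S)=\sum_{v\in S}x_v$. Let $E(S)$ be the set of edges inside $S$, and let $e(S)=|E(S)|$. Put
$$U=N(u),\qquad W=V(G)\setminus(U\cup\{u\}),\qquad c(v)=|N(v)\cap U|.$$
The eigenvector equation gives
$$\rho x_v=x(N(v))\le d(v)\quad\text{for all }v,\qquad\text{and}\qquad x(U)=\rho. \tag{1}$$
Summing the eigenvector equation over $U$ gives
$$\rho^2=d(u)+\sum_{v\ne u}c(v)x_v. \tag{2}$$
Now subtract $m=d(u)+e(U)+\sum_{w\in W}c(w)+e(W)$ to obtain
$$\rho^2-m=\sum_{ab\in E(U)}(x_a+x_b-1)-L,\qquad L:=e(W)+\sum_{w\in W}c(w)(1-x_w)\ge0. \tag{3}$$
Finally,
$$L=0\quad\Longrightarrow\quad N(w)=U\ \text{ for every }w\in W. \tag{4}$$
Indeed, $L=0$ gives $N(w)\subseteq U$ and then $x_w=1$, so $x(N(w))=\rho=x(U)$.

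## 3. Proof of (A)

Suppose $\rho^2\ge m$, and let $H=G-u$. For $v\ne u$ we have $c(v)\le r$, since $G$ is $K_{2,r+1}$-free. Also $c(v)\le d_H(v)$. By (2) and (1),
$$\rho\,e(H)\le\rho\bigl(\rho^2-d(u)\bigr)=\sum_{v\ne u}c(v)\,\rho x_v\le\sum_{v\ne u}c(v)\bigl(d_H(v)+1\bigr)\le(r+1)\sum_{v\ne u}d_H(v)=2(r+1)\,e(H).$$
Since $\rho\ge\sqrt m>2(r+1)$, we get $e(H)=0$. Thus $G$ is a star. ∎

## 4. Proof of (B)

Suppose $\rho^2\ge m\ge9$. If $e(U)=0$, then $L=0$ by (3), and $G$ is complete bipartite by (4).

Otherwise (3) gives an edge $ab\in E(U)$ with $x_a+x_b\ge1$, so $u$ lies in a triangle of weight at least $2$. Let $T$ be a triangle of $G$ of maximum weight $\tau=x(T)\ge2$. If $\tau=2$, choose $T$ to contain $u$.

Let $S$ be the set of vertices outside $T$ that have a neighbour in $T$.

- Each $a\in S$ has exactly one neighbour $p(a)$ in $T$, as there is no $C_3^+$.
- If $ab\in E(S)$, then $p(a)=p(b)$, as there is no $C_4^+$.
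- Hence $E(S)$ is a matching, as there is no $C_3^+$.

Summing the eigenvector equation over $T$ gives $x(S)=(\rho-2)\tau$. Summing it over $S$ then gives
$$\rho(\rho-2)\tau=\sum_{a\in S}\ \sum_{b\in N(a)}x_b.$$
Assign the term indexed by $(a,b)$ to the edge $ab$. The edges of $T$ receive nothing. For $ab\in E(S)$ and $p=p(a)$, the three edges of the triangle $pab$ together receive
$$x_p+(x_p+x_a+x_b)\le1+\tau\le3\tau/2,$$
and these triangles are edge-disjoint. Every other edge receives at most $1\le\tau/2$. The total is thus at most $(m-3)\tau/2$, so
$$2\rho(\rho-2)\le m-3\le\rho^2-3.$$
This gives $(\rho-1)(\rho-3)\le0$. Hence $\rho=3$, $m=9$, and every estimate above is an equality.

Equality forces $\tau=2$ and $x_{p(a)}=1$ for all $a\in S$. So $u\in T$, the other two vertices of $T$ have weight less than $1$, and $p(a)=u$ for all $a\in S$.

If there were a vertex $z\notin S\cup T$, every edge at $z$ would receive $1$. Then $N(z)\subseteq S$ and $x_z=1$, giving $3=\rho x_z\le x(S)=2$, which is false.

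Thus $u$ is adjacent to all other vertices, and the edges of $G-u$ form a nonempty matching. As $m=9$, the graph is $S_9^1$, $S_8^2$ or $S_7^3$. ∎

## 5. Proof of (C)

Let $G$ be $C_s$-free with $s\in\{5,6\}$, and suppose $\rho^2-\rho\ge m-1$. If $s=5$, then $\rho>3$ and hence $\rho^2\ge\rho+7>10$. If $s=6$, then $\rho>5$.

Define the *cost* of a component $Q$ of $G[U]$ by
$$\kappa(Q)=e(Q)-\sum_{v\in Q}(c(v)-1)x_v=|Q|-e(Q)+\sum_{v\in Q}(c(v)-1)(1-x_v).$$
The two expressions agree because $c(v)$ is the degree of $v$ in $Q$. By (3) and $x(U)=\rho$,
$$L+\sum_Q\kappa(Q)=m-\rho^2+\rho\le1. \tag{5}$$
A single vertex $v$ costs $x_v>0$. A tree with at least one edge costs at least $1$, with equality only if all its non-leaves have weight $1$.

**Claim.** *$G[U]$ is a forest.*

**The claim implies (C).** The forest has an edge, since otherwise its total cost is $\rho>1$. By (5), it is therefore a single tree, its non-leaves have weight $1$, and $L=0$.

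Since $|U|\ge\rho>3$, this tree contains a path $aba'$ and a further vertex $z$. By (4), any $w\in W$ would give both the 5-cycle $uabwz$ and the 6-cycle $uaba'wz$. So $W=\emptyset$.

Now $x_b=1$ gives $x_b+x(N(b))=1+\rho=x(V(G))$, so $b$ is adjacent to all other vertices. The tree is thus a star centred at $b$, and $G$ is a book.

**Proof of the claim.** Suppose a component $Q$ of $G[U]$ contains a cycle. Let $W_Q$ be the set of vertices of $W$ with a neighbour in $Q$, and put $y=x(W_Q)$. We use two observations.

(a) $G[U]$ has no path on $s-1$ vertices, since $u$ would close it to an $s$-cycle.

(b) If $w\in W$ is adjacent to an end of a path $P$ on $s-3$ vertices in $G[U]$, then $N(w)\cap U\subseteq V(P)$. Indeed, a further neighbour $z\in U$ would give the $s$-cycle $zwPu$.

### The case $s=6$

Every vertex of $Q$ is an end of a path on three vertices in $Q$. By (b), each $w\in W_Q$ has $c(w)\le3$ and has no neighbour in $U\setminus Q$. Write
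$$L=\sum_{w\in W}\ell(w),\qquad \ell(w)=\tfrac12\bigl(d(w)-c(w)\bigr)+c(w)(1-x_w)\ge0.$$
For $w\in W_Q$, (1) gives
$$2\ell(w)\ge d(w)-c(w)x_w\ge(\rho-3)x_w\ge2x_w.$$
So $W_Q$ contributes at least $y$ to $L$. The sets $W_Q$ belonging to different components with cycles are disjoint, and tree components have positive cost. To contradict (5), it therefore suffices to show that every component $Q$ with a cycle satisfies
$$\kappa(Q)>1-y. \tag{6}$$

*Suppose $Q$ contains a 4-cycle $v_1v_2v_3v_4$.* Then $|Q|=4$ by (a). No $w\in W$ has two neighbours in $Q$: up to symmetry, this would give the 6-cycle $wv_1v_4v_3uv_2$ or $wv_1v_2uv_4v_3$.

Summing the eigenvector equation over $Q$ thus gives $\rho\,x(Q)\le4+3x(Q)+y$. Since $\rho>5$, we get $2x(Q)<4+y$. If the 4-cycle has a chord, then $\kappa(Q)\ge5-2x(Q)$. If it has none, then $\kappa(Q)=4-x(Q)$. In both cases (6) follows.

*Suppose $Q$ contains no 4-cycle.* By (a), it contains a triangle $abz$. If two vertices of this triangle had neighbours in $Q$ outside it, then $Q$ would contain a 4-cycle or a path on five vertices. So we may assume $c(a)=c(b)=2$. By (a) there is no path $abzz'z''$, so all remaining vertices of $Q$ are leaves attached to $z$.

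Hence $e(Q)=|Q|$, and the second expression for the cost gives $\kappa(Q)\ge2-x_a-x_b$. The eigenvector equations at $a$ and $b$ give
$$(\rho-1)(x_a+x_b)\le2x_u+2x_z+2y\le4+2y.$$
So $x_a+x_b<1+y/2$, and (6) follows.

### The case $s=5$

By (a), every component with a cycle is a triangle. In particular $\kappa(Q)=3-x(Q)$, all costs are nonnegative, and $L\le1$.

Let $w\in W_Q$. Applying (b) to both edges of $Q$ at a neighbour of $w$ gives $c(w)=1$. Since $x_w\le d(w)/3$ by (1),
$$1\ge L\ge(d(w)-1)+(1-x_w)\ge\tfrac23d(w).$$
Thus $d(w)=1$ and $x_w\le\frac13$. It follows that $L\ge\sum_{w\in W_Q}(1-x_w)\ge2y$.

Summing the eigenvector equation over $Q$ gives $(\rho-2)x(Q)=3+y$. With $q=3/(\rho-2)<3$, we obtain
$$x(Q)\le q+L/2. \tag{7}$$
Hence $\kappa(Q)+L\ge3-q>0$. By (5), this has two consequences.

- No component is a tree with an edge.
- We have $q\ge2$, so $\rho\le\frac72$ and $m\le\rho^2-\rho+1<10$. There is therefore no second triangle component, as that would require $12$ edges.

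So all other components are single vertices, of total cost $\rho-x(Q)$. Now (5) and (7) give
$$1\ge3+\rho-2x(Q)+L\ge3+\rho-\frac6{\rho-2}.$$
This says $\rho^2\le10$, a contradiction. The claim, and with it (C), is proved. ∎

**Remark.** Every $s$-cycle exhibited in this section passes through $u$ and has a chord from $u$ to a vertex two steps away along the cycle. It therefore gives a copy of $C_{s-1}^+$. So the same proof establishes (C) for $C_4^+$-free graphs with $m\ge8$ and for $C_5^+$-free graphs with $m\ge22$, as in [9].

## 6. Consecutive cycle lengths

**Proposition** ([1, Theorem 1.5]). *Let $k$ be a positive integer and $\alpha=k-\frac12$. If $\rho>\frac12\bigl(\alpha+\sqrt{4m+\alpha^2}\bigr)$, then $G$ contains $C_t$ for every $3\le t\le2k+2$.*

*Proof.* The hypothesis gives $\rho^2-m>\alpha\rho$. Passing to a component with spectral radius $\rho$, we may assume that $G$ is connected. Let $U_\theta=\{v\in U:x_v>\theta\}$. By (1) and (3),
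$$\int_0^1\alpha|U_\theta|\,d\theta=\alpha\rho<\rho^2-m\le\sum_{ab\in E(U)}\min(x_a,x_b)=\int_0^1e(U_\theta)\,d\theta.$$
So some $Z\subseteq U$ has $e(Z)>\alpha|Z|$. A path on $2k+1$ vertices in $G[Z]$, together with $u$, gives all the required cycles. Such a path exists by the Erdős–Gallai theorem [13], whose standard proof we recall.

Take $Z$ minimal with $e(Z)>\alpha|Z|$. Then $G[Z]$ is connected, has minimum degree at least $k$, and has more than $2k$ vertices. Let $v_1\dots v_p$ be a longest path in it, so $p\ge3$, and suppose $p\le2k$.

The sets $\{i:v_1\sim v_{i+1}\}$ and $\{i:v_p\sim v_i\}$ lie in $\{1,\dots,p-1\}$ and each has at least $k$ elements, so they meet. This gives a cycle with vertex set $\{v_1,\dots,v_p\}$. Since $G[Z]$ is connected and $|Z|>p$, there is a longer path, a contradiction. ∎
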